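# Optimal Regret of Variational Quantum Circuits in Offline Contextual Bandit Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Variational quantum circuits (VQCs) have been proposed as reward models for offline contextual bandits whose data lie on a grid of operating points. The evidence that such models find good actions between grid points is empirical. We determine the minimax regret of this problem up to logarithmic factors, for every grid size and every sufficiently small noise level $\varepsilon$. It is governed by the total encoding weight $\alpha$ of the circuit, measured relative to the Nyquist limit. For $\alpha\ge1$, no learner can guarantee an improvement over the dataset. For $\alpha<1$, the regret follows an explicit curve from $\varepsilon^{1-\alpha}$ on large grids to an exponential floor on small ones. Both a well-fitted circuit and a classical linear model attain this curve. Adding $O(\log(1/\varepsilon))$ levels near the ends of each axis lowers the regret to nearly $\varepsilon$, which no offline design can beat.

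## I. Introduction

Industrial plants are often tuned from recorded data, because trial and error on the running system is too costly. A reward model is fitted to the record, and an optimizer searches the model for better steering parameters. The proposed parameters have usually never been measured, so their quality depends on how the model behaves between the recorded points.

Schulte, Hein, Udluft, and Runkler [1] applied this approach with VQCs on the Industrial Benchmark (IB) [2]. They trained circuits on a grid of $11^4$ operating points and maximized them by particle swarm optimization (PSO). Their best circuit reached a relative optimization gain (ROG) of 35.45, against 38.37 for the best neural network. Of 1152 configurations of each kind, 263 quantum and 133 classical ones improved on the dataset, which the authors read as a sign of better quantum generalization.

This proof of concept does not tell us when a trained circuit can be trusted, how much gain is attainable, or whether another learner or dataset would do better. We answer these questions in the worst case over rewards that VQCs can represent.

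We make three contributions:

1. We bound, from both sides, how far two circuits that nearly agree on a grid can differ between its points (Theorem 1). This gives a regret guarantee for a trained circuit and a rule that never loses against the dataset (Theorem 2).
2. We determine the minimax regret up to logarithmic factors and show that a classical learner attains it, even when the true reward is a quantum circuit (Theorem 3).
3. We modify the data collection of [1] to reduce the regret from $\varepsilon^{1-\alpha}$ to nearly $\varepsilon$, and prove that this is optimal (Theorem 4).

All results are proved. We report no experiments.

## II. Background and Related Work

### A. Quantum Machine Learning

The output of a data re-uploading circuit is a trigonometric sum whose frequencies are set by its encoding gates [3]. Conversely, one qubit can represent every univariate trigonometric polynomial bounded by one [4], [5]. The Fourier form underlies generalization bounds for random inputs [6] and classical surrogates built by querying a circuit over a full period [7]. Trainable frequencies are studied in [8]. In our problem the frequencies are unknown, the record covers only a box, and the error must be controlled at an unobserved maximizer.

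### B. Contextual Bandits

Standard offline guarantees assume that the logging distribution covers an optimal policy [9]. A grid assigns probability zero to every action between its points, so this assumption fails in the very case where an improvement over the grid is possible.

### C. Quantum Approaches to Contextual Bandits

Huang, Tan, and Jose [10] prove regret bounds for an online algorithm with finitely many arms, based on the quantum neural tangent kernel. The offline, continuous-action problem is discussed in [1], [11] on the basis of simulations. We know of no earlier minimax analysis of it.

### D. Recovery of Band-Limited Functions

The closest mathematical work is by Huang and Zhang [12]. For univariate $L^2$ functions of bandwidth $\pi\alpha$ and $m$ exact samples, they determine the optimal error up to constants, both in the central cell and for extrapolation by one step. The extrapolation error has order $\sin^m(\pi\alpha/2)$, a geometric rate that goes back to Slepian [13]. Their upper bounds, like ours, approximate a Stieltjes representation by polynomials.

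With noise and infinitely many past samples, the power $\varepsilon^{1-\alpha}$ is known for one-step prediction of Gaussian processes [14]. For Fourier extensions of equispaced data, Adcock, Huybrechs, and Martín-Vaquero [15] describe a fractional-power loss of accuracy with numerically computed constants; see also [16]. Adcock and Shadrin [17] give an oversampling condition under which polynomial frames are stable.

Our analysis treats finitely many samples and noise together. It finds the exact exponent over the whole sampled box, for every ratio of $\log(1/\varepsilon)$ to $m$ and in every dimension. In the noiseless univariate case, [12] gives sharper prefactors for its own problems than we do for ours.

## III. Methodology

### A. The Offline Environment

Let $d\ge2$ and $m\ge1$. An operating point $x=(p,a)\in[0,m]^d$ consists of a context $p$ and an action $a\in[0,m]^{d-1}$. The dataset is

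$$y(g)=r(g)+\varepsilon\,\xi(g),\qquad g\in\mathcal G=\{0,\dots,m\}^d,$$

with independent standard normal $\xi(g)$. Averaging repeated measurements reduces $\varepsilon$. The setting of [1] has $d=4$ and $m=10$. The reward $r$ is expressed in the units in which the model is trained.

### B. Quantum Regression Model Setup

A circuit computes

$$f(x)=\langle0|U(x)^\dagger\mathcal M\,U(x)|0\rangle,\qquad\|\mathcal M\|\le1.$$

Here $U(x)$ is any product of $x$-independent unitaries and encoding gates $R_x(wx_j)=e^{-iwx_jX/2}$ with real weights $w$. Width and depth are unrestricted. The *load* of the circuit is

$$\frac1\pi\max_j\sum_{\text{gates encoding }x_j}|w|.$$

Let $\mathcal V_\alpha$ be the set of outputs of circuits with load at most $\alpha$. Up to the scale of the readout, this covers both architectures of [1], including parallel encoding and trainable input weights.

Let $\mathcal T_\alpha$ be the space of real-valued finite sums $\sum_\theta c_\theta e^{i\theta\cdot x}$ with $\theta\in[-\pi\alpha,\pi\alpha]^d$. We write $\|f\|$ for the supremum of $|f|$ over $\mathbb R^d$. Expanding each encoding gate in its eigenbasis shows that $\mathcal V_\alpha$ lies in the unit ball of $\mathcal T_\alpha$.

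### C. Optimization Procedure and Regret

A learner maps the dataset, possibly at random, to a policy $\hat a(p)$. This includes learners that run on a quantum computer. Put

$$\operatorname{gap}(p)=\max_a r(p,a)-r(p,\hat a(p)).$$

With $a_{\rm DB}(p)$ the action of highest recorded reward, the metric of [1] is

$$\mathrm{ROG}=\sum_{p=0}^m\big[r(p,\hat a(p))-r(p,a_{\rm DB}(p))\big].$$

If $\mathrm{ROG}^*$ is the gain of an optimal policy, then $\mathrm{ROG}^*-\mathrm{ROG}=\sum_p\operatorname{gap}(p)$. We study the minimax regret per context,

$$\mathcal R=\inf_{\text{learners}}\ \sup_{r\in\mathcal V_\alpha}\ \frac{\mathbb E[\mathrm{ROG}^*-\mathrm{ROG}]}{m+1}.$$

## IV. Analytical Setup

Unless stated otherwise, $0<\alpha<1$. The positive constants $c,C,\varepsilon_0$ depend only on $\alpha$ and $d$, and are uniform for $\alpha$ in compact subsets of $(0,1)$.

### A. The Rate Function

Put $\kappa=\cos\pi\alpha$. For $b\in[-1,\kappa]$ define

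$$\tau(b)=\frac12\int_b^\kappa\sqrt{\frac{t-b}{(\kappa-t)(1-t^2)}}\,dt,\qquad
\gamma(b)=\frac12\int_1^\infty\left(\sqrt{\frac{t-b}{t-\kappa}}-1\right)\frac{dt}{\sqrt{t^2-1}}.$$

As $b$ falls from $\kappa$ to $-1$, both functions increase continuously and strictly from zero. At $b=-1$ the integrals are elementary:

$$\tau_*:=\tau(-1)=\log\cot\frac{\pi\alpha}4,\qquad\gamma(-1)=-\log\sin\frac{\pi\alpha}2.$$

Define $E(\tau(b))=\gamma(b)$, and $E(\tau)=\gamma(-1)$ for $\tau\ge\tau_*$.

**Lemma 1.** *The function $E$ is nondecreasing and concave, and $(1-\alpha)\tau-C\tau^2\le E(\tau)\le(1-\alpha)\tau$.*

The proof is in Appendix A. Write $\Psi_N(\ell)=NE(\ell/N)$. By Lemma 1, $\Psi_N$ is nondecreasing, subadditive and 1-Lipschitz in $\ell$, and $\Psi_N\le\Psi_{N+1}\le\Psi_N+C$.

For an error level $\eta\in[0,1]$, set

$$L=\log(1/\eta),\qquad\Lambda=2+\min\{m,L\},\qquad\Phi(\eta)=e^{-mE(L/m)}.$$

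For small $\eta$, the quantity $\Lambda$ is comparable to $\log(1/\Phi)$, so its powers are logarithmic factors. Lemma 1 gives $\Phi(\eta)\ge\eta^{1-\alpha}$ and the regimes in Table I.

**Table I. Regimes of the rate function**

| Grid size | $\Phi(\eta)$ |
|---|---|
| $m\ge L^2$ | $\Theta(\eta^{1-\alpha})$ |
| any $m$ | $\eta^{1-\alpha-O(L/m)}$ |
| $m\le L/\tau_*$ | $\sin^m(\pi\alpha/2)$ |

### B. Interpolation Weights

The following lemma trades accuracy against noise amplification through a parameter $\ell$. It is proved in Appendix B.

**Lemma 2.** *Let $N\ge2$ be even, $\ell\ge0$ and $x\in[0,N-1]$. There are real weights $h_0,\dots,h_{N-1}$ such that, for all univariate $f\in\mathcal T_\alpha$,*

$$\Big|f(x)-\sum_kh_kf(k)\Big|\le CN^5e^{-\Psi_N(\ell)}\|f\|,\qquad\sum_k|h_k|\le CN^5e^{\ell-\Psi_N(\ell)}.$$

### C. Circuit Realization

The next fact is known [4], [5]. We include the proof because we need the exact load.

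**Lemma 3.** *A real trigonometric polynomial $F(t)=\sum_{|k|\le D}c_ke^{ikwt}$ with $|F|\le1$ is the $Z$-expectation of a one-qubit circuit with $D$ encoding gates $R_x(wt)$.*

*Proof.* By the Fejér–Riesz theorem, $(1\pm F)/2=|A_\pm(z)|^2$ for $z=e^{iwt}$ and polynomials $A_\pm$ of degree at most $D$. The vector $v=(A_+,A_-)=\sum_kv_kz^k$ has norm one on the circle, and its $Z$-expectation is $F$.

If $D\ge1$, the coefficient of $z^D$ in $\|v\|^2$ vanishes, so $v_0\perp v_D$. A fixed unitary therefore turns $v$ into $\operatorname{diag}(1,z)\tilde v$, where $\tilde v$ has norm one and degree at most $D-1$. Up to a phase, $\operatorname{diag}(1,z)$ is $R_x(wt)$ conjugated by Hadamard gates. Induction on $D$ finishes the proof. ∎

A product of $d$ such polynomials, one per coordinate and each with $D|w|\le\pi\alpha$, lies in $\mathcal V_\alpha$: use $d$ qubits and measure $Z^{\otimes d}$. The hardware-efficient ansatz of [1] realizes it with this readout, since an additional layer with zero weights and angles cancels the preceding ring of controlled-$Z$ gates.

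## V. Results

### A. Regression Accuracy

**Theorem 1.** *For $\eta\in[0,1]$ let $B(\eta)=C\Lambda^{11d}\Phi(\eta)$, with $C$ sufficiently large.*

*(i) For each $x\in[0,m]^d$ there are real weights $h_x(g)$, $g\in\mathcal G$, such that for all $f\in\mathcal T_\alpha$,*

$$\Big|f(x)-\sum_gh_x(g)f(g)\Big|\le\tfrac12B(\eta)\|f\|,\qquad\eta\sum_g|h_x(g)|\le\tfrac12B(\eta).$$

*In particular, if $\|f\|\le1$ and $|f|\le\eta$ on $\mathcal G$, then $|f|\le B(\eta)$ on $[0,m]^d$.*

*(ii) If $\eta\le\varepsilon_0$, there is a one-qubit circuit $\varphi$ with load at most $\alpha$ and $O(m+\Lambda^6)$ encoding gates such that*

$$\sum_{k=0}^m\varphi(k)^2\le\eta^2,\qquad\varphi(1/2)\ge\max\{c\Lambda^{-6}\Phi(\eta),\,2\eta\}.$$

Part (ii) is proved in Appendix C. For part (i), a plain tensor product of the weights in Lemma 2 would multiply the noise amplification over the $d$ coordinates and worsen the exponent. We avoid this with Smolyak's construction [18].

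*Proof of (i).* Let $L'=\min\{L,\tau_*m\}$ and $q=\lfloor L'\rfloor$. Let $N$ be the largest even integer at most $\min\{m+1,\,2+L'^2\}$. Either $N\ge m$ or $N\ge L'^2$. In both cases Lemma 1 gives

$$e^{-\Psi_N(L')}\le Ce^{-\Psi_m(L')}=C\Phi(\eta).\tag{1}$$

In each coordinate, choose $N$ consecutive levels whose range contains $x_j$. Let $T_\ell$ be the functional of Lemma 2 on these levels. Define $\Delta_0=T_0$, $\Delta_\ell=T_\ell-T_{\ell-1}$ for $1\le\ell\le q$, and $\Delta_{q+1}f=f(x_j)-T_qf$. These functionals sum to evaluation at $x_j$.

Since $\Psi_N$ is 1-Lipschitz, $\Delta_\ell$ has norm at most $CN^5e^{-\Psi_N(\ell)}$ on univariate $\mathcal T_\alpha$. For $\ell\le q$, its weights have absolute sum at most $CN^5e^{\ell-\Psi_N(\ell)}$. Both bounds multiply under tensor products, as one sees by applying the functionals one coordinate at a time.

Let $h_x$ be the weights of

$$S=\sum_{|\boldsymbol\ell|\le q}\Delta_{\ell_1}\otimes\dots\otimes\Delta_{\ell_d},\qquad|\boldsymbol\ell|=\ell_1+\dots+\ell_d.$$

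Then $f(x)-Sf$ is the corresponding sum over $\boldsymbol\ell\in\{0,\dots,q+1\}^d$ with $|\boldsymbol\ell|\ge q+1$. By subadditivity, each of its terms is at most $CN^{5d}e^{-\Psi_N(L')}\|f\|$.

Likewise, the weights of each term of $S$ have absolute sum at most

$$CN^{5d}e^{|\boldsymbol\ell|-\Psi_N(|\boldsymbol\ell|)}\le CN^{5d}e^{L'-\Psi_N(L')}.$$

There are at most $(q+2)^d\le C\Lambda^d$ terms. Since $N\le C\Lambda^2$ and $\eta e^{L'}\le1$, both claims follow from (1). ∎

Part (ii) exposes a blind spot of validation on held-out grid points. Two circuits can differ by at most $\eta$ on the entire grid and by nearly $\eta^{1-\alpha}$ in the first cell. This is one way in which test error and ROG can rank models differently, as they do in [1].

### B. Optimization Performance

The first guarantee does not depend on how the circuit was trained, and it allows the reward to lie outside the model class.

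**Theorem 2.** *Let $r$ be continuous and within $\delta$ of some $f^*\in\mathcal V_\alpha$ on $[0,m]^d$. Let $\hat f\in\mathcal V_\alpha$ be any trained circuit, let $0<\beta<1$, and put*

$$\eta=\max_{\mathcal G}|\hat f-y|+\delta+\varepsilon\sqrt{2\log(2|\mathcal G|/\beta)},\qquad\Gamma=\delta+2B(\min\{\eta,1\}).$$

*Suppose that $\hat a(p)$ maximizes $\hat f(p,\cdot)$ to within $\rho$. With probability at least $1-\beta$, the following hold.*

*(i) For every context $p\in[0,m]$, $\operatorname{gap}(p)\le2\Gamma+\rho$.*

*(ii) Consider the policy that replaces $a_{\rm DB}(p)$ by $\hat a(p)$ only if the predicted gain exceeds $2\Gamma$. Every term of its ROG is nonnegative, and its gap is at most $4\Gamma+\rho$ at each recorded context.*

*Proof.* By a union bound, with probability at least $1-\beta$ all noise terms are bounded by the last summand of $\eta$. The function $(\hat f-f^*)/2$ then lies in the unit ball of $\mathcal T_\alpha$ and is bounded by $\min\{\eta,1\}$ on $\mathcal G$. Theorem 1(i) gives $|\hat f-r|\le\Gamma$ on the box.

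Every predicted difference between two actions is therefore correct to within $2\Gamma$. This proves (i) and the sign claim in (ii). If the policy keeps $a_{\rm DB}(p)$, that action is within $2\Gamma+\rho$ of the maximum of $\hat f(p,\cdot)$, so its gap is at most $4\Gamma+\rho$. ∎

PSO does not certify $\rho$, but a search of the lattice of spacing $1/k$, for an integer $k$, does. Take a maximizer and round each coordinate that is not on a face to the nearest lattice point. The derivative along this displacement $v$ vanishes, and Bernstein's inequality [19] bounds the second derivative by $(\pi\alpha\|v\|_1)^2$. Hence $\rho\le(\pi\alpha(d-1))^2/(8k^2)$.

Our main result shows that the rate in Theorem 2 is the best possible.

**Theorem 3.** *(i) Let $0<\alpha<1$, $m\ge1$ and $0\le\varepsilon\le\varepsilon_0$. With $\Lambda$ evaluated at $\eta=\varepsilon$,*

$$c\,\Lambda^{-6}\,\Phi(\varepsilon)\ \le\ \mathcal R\ \le\ C\,\Lambda^{11d}\sqrt{\log(m+1)}\ \Phi(\varepsilon).$$

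*The upper bound is attained by maximizing a classical model that is linear in the data. It is also attained by maximizing any circuit in $\mathcal V_\alpha$ whose largest residual on $\mathcal G$ is at most that of $r$.*

*(ii) Let $\alpha\ge1$. Then $\mathcal R\ge1$, even for $\varepsilon=0$. For every learner there is an $r\in\mathcal V_\alpha$ with $\mathrm{ROG}^*=m+1$ and $\mathbb E[\mathrm{ROG}]\le0$.*

*Proof.* **Upper bound.** Take the weights of Theorem 1(i) with $\eta=\varepsilon$, and put $\hat r(x)=\sum_gh_x(g)y(g)$. On the whole box,

$$|\hat r-r|\le\tfrac12B(\varepsilon)\big(1+\max_{\mathcal G}|\xi|\big),\qquad\mathbb E\max_{\mathcal G}|\xi|\le\sqrt{2\log(2|\mathcal G|)}.$$

Maximize $\hat r$ over a lattice of spacing at most $\Phi(\varepsilon)$. By Bernstein's inequality, $r$ is $\pi\alpha$-Lipschitz in each coordinate. The gap is thus at most $2\sup|\hat r-r|+C\Phi(\varepsilon)$.

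A circuit $\hat f$ as in the statement satisfies $|\hat f-r|\le2\varepsilon\max|\xi|$ on $\mathcal G$. Applying the same weights to $\hat f-r$ gives $|\hat f-r|\le B(\varepsilon)(1+\max|\xi|)$ on the box, and the same conclusion follows.

**Lower bound.** We use Assouad's method [20]. Let $s=\lceil2/\alpha\rceil$ and $\nu=\lfloor m/s\rfloor+1\ge(m+1)/s$. The Fejér kernel

$$K(t)=\left(\frac{\sin(\pi t/s)}{(m+1)\sin\frac{\pi t}{s(m+1)}}\right)^2$$

is a nonnegative trigonometric polynomial with frequencies below $2\pi/s\le\pi\alpha$. It satisfies $K(0)=1$, $K(si)=0$ for $0<|i|\le m$, and

$$\sum_{i=0}^mK(t-si)=1,\qquad\sum_{k=0}^{s(m+1)-1}K(k)=s.\tag{2}$$

Let $\psi(a)$ be a product of univariate trigonometric polynomials, each bounded by one and with frequencies at most $\pi\alpha$. For signs $\omega\in\{\pm1\}^\nu$ define

$$r_\omega(p,a)=\psi(a)\sum_{i=0}^{\nu-1}\omega_iK(p-si).\tag{3}$$

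By (2) and Lemma 3, $r_\omega\in\mathcal V_\alpha$. At the context $p=si$ the reward is $\omega_i\psi$. For any action, the gaps under the two values of $\omega_i$ add up to $\operatorname{osc}\psi=\max\psi-\min\psi$, taken over the action box.

Suppose that flipping $\omega_i$ moves the vector of means by at most one noise standard deviation in Euclidean norm. By Pinsker's inequality, the two data distributions are then within total variation distance $1/2$. For uniformly random signs, every learner therefore has

$$\mathbb E\operatorname{gap}(si)\ge\tfrac14\operatorname{osc}\psi.\tag{4}$$

Now take $\varphi$ from Theorem 1(ii) with $\eta=\varepsilon$, and set

$$\psi(a)=\lambda\,\varphi(a_1)\prod_{j=2}^{d-1}K(a_j),\qquad\lambda=\tfrac12s^{-(d-1)/2}.$$

By (2) and $K\le1$, one flip moves the means by a squared distance of at most $4\lambda^2\varepsilon^2s^{d-1}=\varepsilon^2$. Moreover,

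$$\operatorname{osc}\psi\ge\lambda\big(\varphi(1/2)-\varphi(0)\big)\ge\lambda\varphi(1/2)/2.$$

Inequality (4) applies to at least a fraction $1/s$ of the recorded contexts, which proves the lower bound.

**Part (ii).** The rewards $\pm\sin(\pi a_1)$ have load one and vanish on $\mathcal G$, so they generate identical data. Both have $\mathrm{ROG}^*=m+1$, and the expected ROGs of any learner under the two rewards sum to zero. ∎

### C. Improved Data Collection

The loss from $\varepsilon$ to $\varepsilon^{1-\alpha}$ arises at the faces of the box, and additional levels there remove it. In this subsection $\eta=\varepsilon$, so $L=\log(1/\varepsilon)$. The regret is still averaged over $p=0,\dots,m$.

**Theorem 4.** *Let $0<\varepsilon\le\varepsilon_0$, $q=\lceil L\rceil$ and $k_0=\lceil q/(1-\alpha)\rceil$.*

*(i) On each axis, add $6k_0$ Chebyshev nodes on each of the two end intervals of length $\min\{m,k_0\}$. Observe the resulting product grid with noise level $\varepsilon$. Then a classical linear model achieves regret at most*

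$$C\varepsilon\,(\log L)^d\sqrt{\log(m+L)}.$$

*(ii) Let $m\ge\lceil2/\alpha\rceil$. Consider any $n$ points in the box, chosen in advance and observed with independent Gaussian noise of variance $\sigma^2$, where $\sigma^2(m+1)^d/n=\varepsilon^2$. Every learner has worst-case regret at least $c\varepsilon$.*

The condition in (ii) says that the design uses as many measurements as the uniform grid needs to reach noise level $\varepsilon$.

*Proof.* (i) Consider first a univariate $f\in\mathcal T_\alpha$ with $\|f\|\le1$. On an end interval, interpolate at the $k=6k_0$ Chebyshev nodes. Bernstein's inequality gives $\|f^{(k)}\|\le\pi^k$, so the error is at most

$$\frac{2(\pi k_0/4)^k}{k!}\le2\Big(\frac{e\pi}{24}\Big)^k\le2e^{-k}\le2\varepsilon.$$

The weights have absolute sum at most the Lebesgue constant, which is $O(\log k)$ [21].

For $x\in[k_0,m-k_0]$ we use the regularized sampling series of [22]. With $\operatorname{sinc}t=\sin(\pi t)/(\pi t)$, the function $t\mapsto f(t)\operatorname{sinc}^q((1-\alpha)(x-t)/q)$ is square integrable and has bandwidth at most $\pi$. Shannon's theorem gives

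$$f(x)=\sum_{j\in\mathbb Z}f(j)\operatorname{sinc}(x-j)\operatorname{sinc}^q\Big(\frac{(1-\alpha)(x-j)}q\Big).$$

The terms with $|x-j|>k_0$ contribute at most $2\pi^{-q-1}(1/k_0+1/q)\le2\varepsilon$. The remaining terms use recorded levels, and their weights have absolute sum $O(\log k_0)$.

Each univariate rule has error at most $2\varepsilon$ and hence norm at most 3 on $\mathcal T_\alpha$. Their tensor product has error at most $C\varepsilon$ and absolute weight sum at most $C(\log L)^d$. The expected maximum of the noise is at most $C\varepsilon\sqrt{\log(m+L)}$. Maximizing the model on a lattice of spacing at most $\varepsilon$ proves (i).

(ii) Use $s,\nu,K$ from the previous proof, and let $(p_t,a_t)$, $t=1,\dots,n$, be the design points. For $0\le i<\nu$ and $\mathbf k\in\{0,\dots,\nu-1\}^{d-1}$ put

$$I_{i,\mathbf k}=\sigma^{-2}\sum_{t=1}^nK(p_t-si)^2\prod_jK(a_{t,j}-s\mathbf k_j)^2.$$

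By (2), $\sum_{i,\mathbf k}I_{i,\mathbf k}\le n/\sigma^2\le(s\nu)^d/\varepsilon^2$. So for some $\mathbf k$, at least half of the indices $i$ satisfy $I_{i,\mathbf k}\le2s^d/\varepsilon^2$.

In (3) take $\psi(a)=\lambda\prod_jK(a_j-s\mathbf k_j)$ with $\lambda=\varepsilon/\sqrt{8s^d}$. For these indices $4\lambda^2I_{i,\mathbf k}\le1$, so (4) applies. Since $\nu\ge2$, we have $\operatorname{osc}\psi\ge\lambda$. The regret is therefore at least $\lambda/(8s)$. ∎

The new design has at most $(1+CL/m)^d$ times as many points as the original grid. For $m\ge L$, spreading the same measurements over it costs only a constant factor in the bound of (i).

## VI. Discussion

### A. Main Findings

The load determines whether optimization between grid points can be guaranteed. Width, entanglement and parameter count do not enter the upper bounds, and the lower bounds need only $d$ unentangled qubits. A classical linear model is minimax optimal up to logarithmic factors. A larger statistical advantage for VQCs on such data would therefore have to come from assumptions on the reward beyond membership in $\mathcal V_\alpha$.

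The improved design changes the order of the measurement cost. For $m\ge L^2$, and up to logarithmic factors, a target regret $\rho$ requires $\sigma^2m^d\rho^{-2/(1-\alpha)}$ measurements on the uniform grid. The refined grid requires $\sigma^2m^d\rho^{-2}$. At half the Nyquist limit, this replaces $\rho^{-4}$ by $\rho^{-2}$.

The load is also easy to monitor during training. In [1], inputs are scaled to an interval of length 1 or 2, and circuits have 20, 40 or 60 layers. With unit input weights,

$$\alpha=\frac{\text{layers}\times\text{parallel copies}\times\text{interval length}}{10\pi}.$$

Only the 20-layer circuits without parallel encoding and with interval length 1 have $\alpha<1$, namely $\alpha=2/\pi$. The trained weights are not reported there, so the final loads may differ.

### B. Limitations and Challenges

Our results are worst-case statements, and they do not contradict the gains observed in [1]. We do not claim a higher measured ROG on the IB, nor that the IB reward is close to a circuit of small load. Theorem 2 accounts for such a mismatch only if a bound $\delta$ is available.

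The constants and the powers of $\Lambda$ are not optimized. At $m=10$ they are too large for a useful numerical certificate, although the threshold in Theorem 3(ii) applies as stated. Finally, we assume exact circuit evaluation and do not show that gradient training reaches a small residual. The classical estimator needs no such training.

### C. Future Work

*a) Sharp prefactors:* Closing the gap between $\Lambda^{-6}$ and $\Lambda^{11d}$ would extend the precision of [12] to noisy, multivariate data.

*b) Benchmark evaluation:* A constraint on the load and additional levels near the faces are both simple changes to the pipeline of [1]. Their effect on the IB remains to be measured.

## VII. Conclusion

We determined, up to logarithmic factors, how well any learner can optimize a VQC reward from noisy grid data. Below the Nyquist limit the regret is given by the explicit function $\Phi$, which both quantum and classical models attain. At or above that limit no gain can be guaranteed. Refining the grid near its faces achieves the best regret available to any offline design, again up to logarithmic factors.

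## Appendix A. Proof of Lemma 1

Fix $b$, and write $\tau=\tau(b)$ and $\gamma=\gamma(b)$. Consider the branch of

$$F(t)=\sqrt{\frac{t-b}{(t-\kappa)(t^2-1)}}$$

that is analytic off $\Sigma=[-1,b]\cup[\kappa,1]$ and behaves like $1/t$ at infinity. Its boundary values from above are $-i|F|$ on $\Sigma$ and $-|F|$ on $(b,\kappa)$. By Cauchy's formula,

$$F(t)=\frac1\pi\int_\Sigma\frac{|F(v)|}{t-v}\,dv,$$

so $|F|/\pi$ is a probability density on $\Sigma$.

Its potential $V(t)=\frac1\pi\int_\Sigma\log|t-v|\,|F(v)|\,dv$ is continuous, and $V'=\operatorname{Re}F$ on the real line away from the endpoints. Thus $V$ is constant on each interval of $\Sigma$ and falls by $2\tau$ from $b$ to $\kappa$. As $T\to\infty$,

$$V(T)-V(1)=2\gamma+\operatorname{arcosh}T+o(1),\qquad V(T)=\log T+o(1).$$

Hence $V(1)=-2\gamma-\log2$.

Lift this density symmetrically to the unit circle. The result is the probability measure

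$$d\mu=\frac1{2\pi}\sqrt{\frac{\cos\theta-b}{\cos\theta-\kappa}}\,d\theta$$

on the arcs $I=\{e^{i\theta}:|\theta|\le\pi\alpha\}$ and $J=\{e^{i\theta}:\cos\theta\le b\}$. Its potential is

$$u(z)=\int\log|z-\zeta|\,d\mu(\zeta)=\tfrac12\log|2z|+\tfrac12V\Big(\frac{z+1/z}2\Big).$$

Consequently,

$$u(0)=0,\qquad u=-\gamma\text{ on }I,\qquad u=\tau-\gamma\text{ on }J,\tag{5}$$

and $u(e^{i\theta})$ is nondecreasing in $|\theta|\in[0,\pi]$. The mean value property gives

$$\tau\Big(1-\frac{\arccos b}\pi\Big)\le\gamma\le(1-\alpha)\tau.$$

Bounding $1-t^2$ by 1 in the definition of $\tau$ shows that $\tau\ge\pi(\kappa-b)/4$. Therefore $\arccos b-\pi\alpha\le C(\kappa-b)\le C\tau$. This proves the two inequalities for $\tau\le\tau_*$. They extend to larger $\tau$ after increasing $C$.

For concavity, let $\tau=\lambda\tau_1+(1-\lambda)\tau_2$ with $\tau_1,\tau_2\in[0,\tau_*]$ and $\lambda\in[0,1]$. The function

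$$\lambda(u_1+\gamma_1)+(1-\lambda)(u_2+\gamma_2)-(u+\gamma)$$

is continuous on the Riemann sphere and subharmonic off $I\cup J$, where $J$ is the arc belonging to $\tau$. By (5) and the monotonicity on the circle, it is nonpositive on $I\cup J$. The maximum principle at $z=0$ gives $\lambda\gamma_1+(1-\lambda)\gamma_2\le\gamma$. A nondecreasing concave function remains concave when continued as a constant. ∎

## Appendix B. Proof of Lemma 2

We first discretize $\mu$, a standard device in potential theory [23].

**Lemma 4.** *Let $N\ge2$ be even and $\tau\in[0,\tau_*]$. There is a real monic polynomial $Q$ of degree $N$ whose zeros are nonreal, lie in $I\cup J$, and have mutual distances at least $cN^{-2}$. If $\tau=\tau_*$, they all lie in $I$. Moreover:*

*(a) $|Q(z)|\le CN^2e^{Nu(z)}$ and $|Q'(z)|\le CN^4e^{Nu(z)}$ for $|z|=1$;*

*(b) $|Q'(\zeta)|\ge ce^{Nu(\zeta)}$ at every zero $\zeta$;*

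*(c) $\int_0^1dv/Q(-v)\le C\log N$.*

*Proof.* The density of $\mu$ is at most $C\,\big||\theta|-\pi\alpha\big|^{-1/2}$, uniformly in $b$. So a disc of radius $v$ has mass at most $C\sqrt v$. With $\delta=|z-z'|$, it follows that

$$u(z')-u(z)\le\int\log\Big(1+\frac\delta{|z-\zeta|}\Big)d\mu(\zeta)\le C\int_0^\infty\frac{\sqrt v\,\delta}{v(v+\delta)}\,dv\le C\sqrt\delta.\tag{6}$$

For $1\le j\le N/2$, let $\theta_j$ be the least positive angle such that the arc from $1$ to $e^{i\theta_j}$ has mass $(j-\frac12)/N$. Take the points $e^{\pm i\theta_j}$ as zeros. Neighboring zeros enclose mass $1/N$, so they are at least $cN^{-2}$ apart. For the same reason they are at least $cN^{-2}$ from $-1$. If $\tau=\tau_*$, then $J$ has no mass and contains no zero.

The counting function of the zeros differs from the distribution function of $N\mu$ by at most $1/2$. For $|z|\ne1$, the function $\theta\mapsto\log|z-e^{i\theta}|$ has total variation $2\log\frac{1+|z|}{|1-|z||}$. Integration by parts gives

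$$\big|\log|Q(z)|-Nu(z)\big|\le\log\frac{1+|z|}{|1-|z||}.\tag{7}$$

(a) Suppose $||z|-1|\le N^{-2}$ and put $z'=(1+N^{-2})z/|z|$. Every point of the unit circle is at least as far from $z'$ as from $z$, so $|Q(z)|\le|Q(z')|$. Now (6) and (7) give $|Q(z)|\le CN^2e^{Nu(z)}$. Cauchy's estimate on a disc of radius $N^{-2}$, together with (6), bounds $Q'$.

(b) Put $z=(1+N^{-3})\zeta$. By (6) and (7), $|Q(z)|\ge cN^{-3}e^{Nu(\zeta)}$. By the separation of the zeros, $|Q(z)|\le N^{-3}(1+C/N)^N|Q'(\zeta)|$.

(c) Since the zeros come in conjugate pairs, $Q(-v)>0$. For $0\le v<1$, both $u(e^{i\theta})$ and the Poisson kernel of the point $-v$ are nondecreasing in $|\theta|$. Chebyshev's integral inequality gives $u(-v)\ge u(0)=0$. Thus $Q(-v)\ge(1-v)/2$ by (7).

For $1-N^{-3}\le v\le1$, all zeros are at least $cN^{-2}$ from $-v$. Hence $Q(-v)\ge(1+C/N)^{-N}Q(-1+N^{-3})\ge cN^{-3}$. Integrating the two bounds proves (c). ∎

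*Proof of Lemma 2.* Take $\tau=\min\{\ell/N,\tau_*\}$, so that $N\gamma=\Psi_N(\ell)$. Let $H(z)=\sum_{k<N}h_kz^k$ interpolate the principal branch of $z^x$ at the zeros of $Q$. By conjugation symmetry the $h_k$ are real. Deforming the contour in Hermite's remainder formula onto the negative axis gives

$$z^x-H(z)=-Q(z)\,\frac{\sin\pi x}\pi\int_0^\infty\frac{v^x\,dv}{Q(-v)(v+z)}.\tag{8}$$

For $z=e^{i\theta}$ with $|\theta|<\pi$, we have $|v+z|\ge(1+v)\cos(\theta/2)$. Since $Q(-v)=v^NQ(-1/v)$, Lemma 4(c) yields

$$\int_0^\infty\frac{v^x\,dv}{Q(-v)(1+v)}=\int_0^1\frac{v^x+v^{N-1-x}}{Q(-v)(1+v)}\,dv\le C\log N.\tag{9}$$

Let $G(\theta)=e^{ix\theta}-H(e^{i\theta})$ for $|\theta|\le\pi\alpha$. By (5), (8), (9) and Lemma 4(a),

$$|G|+|G'|\le CN^5e^{-N\gamma}.$$

Extend $G$ linearly across the remaining arc to a Lipschitz periodic function. By Cauchy–Schwarz and Parseval, its Fourier coefficients satisfy $\sum_k|\hat G_k|\le CN^5e^{-N\gamma}$. For $f(t)=\sum_\theta c_\theta e^{i\theta t}$ in $\mathcal T_\alpha$,

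$$f(x)-\sum_kh_kf(k)=\sum_\theta c_\theta G(\theta)=\sum_{k\in\mathbb Z}\hat G_kf(k).$$

This proves the first bound.

At the $N$ roots of $z^N=-1$ we have $\cos(\theta/2)\ge1/N$, because $N$ is even. There, (8), (9) and $\gamma\le\tau$ give $|H|\le CN^3(\log N)\,e^{N(\tau-\gamma)}$. By the discrete Parseval identity, $\sum_k|h_k|$ is at most $\sqrt N$ times this bound. Since $N\tau\le\ell$, the second bound follows. ∎

## Appendix C. Proof of Theorem 1(ii)

**Step 1: a function that is small at $0,\dots,n$.** Let $n\ge1$, let $N\in\{n+2,n+3\}$ be even, and put $\tau=\min\{L/N,\tau_*\}$. Take $Q$ from Lemma 4.

For an integer $P\ge CN^3$, round the argument of each zero in $I$ toward zero to a multiple of $2\pi/P$. If $C$ is large enough, all distances between zeros change by a factor $1+O(1/N)$, and the zeros remain distinct and nonreal. By (5) and Lemma 4(b), the new polynomial $\tilde Q$ satisfies

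$$|\tilde Q'(\zeta)|\ge ce^{-N\gamma}\quad(\zeta\in I),\qquad|\tilde Q'(\zeta)|\ge ce^{N(\tau-\gamma)}\quad(\zeta\in J)$$

at its zeros. The residue theorem on the plane slit along the negative axis gives

$$\sum_\zeta\frac{\zeta^t}{\tilde Q'(\zeta)}=\frac{\sin\pi t}\pi\int_0^\infty\frac{v^t\,dv}{\tilde Q(-v)},\qquad0\le t\le N-2.\tag{10}$$

Define

$$\varphi_0(t)=c_0N^{-3/2}e^{-N\gamma}\sum_{\zeta\in I}\frac{\zeta^t}{\tilde Q'(\zeta)}.$$

This is a real $P$-periodic trigonometric polynomial with frequencies in $[-\pi\alpha,\pi\alpha]$. For a small constant $c_0$ we have $|\varphi_0|\le1$, and the corresponding expression with $\zeta\in J$ is bounded by $N^{-1/2}\eta$. Indeed, either $J$ contains no zeros or $e^{-N\tau}=\eta$.

The right side of (10) vanishes at $t=0,\dots,n$. At $t=1/2$ it is at least $cN^{-3/2}$, because $0<\tilde Q(-v)\le(1+v)^N\le e$ for $v\le1/N$. Hence

$$\sum_{k=0}^n\varphi_0(k)^2\le\eta^2,\qquad\varphi_0(1/2)\ge cN^{-3}e^{-\Psi_N(L)}-\eta.\tag{11}$$

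**Step 2: small grids.** Let $q=\lceil L\rceil$ and $n_0=\lceil3qL\rceil$, with $n_0=\infty$ if $\eta=0$. If $m\le n_0$, take $n=m$ and $\varphi=\varphi_0$. Then $N\le C\Lambda^2$ and $\Psi_N(L)\le\Psi_m(L)+C$. So (11) gives $\varphi(1/2)\ge c\Lambda^{-6}\Phi(\eta)-\eta$.

**Step 3: large grids.** If $m>n_0$, apply Step 1 with $n=n_0$, with $P\ge2m$, and with $\alpha'=\alpha-1/L$ in place of $\alpha$. Put $j=\lfloor P/(2qL)\rfloor$ and

$$W(t)=\left(\frac{\sin((2j+1)\pi t/P)}{(2j+1)\sin(\pi t/P)}\right)^q,\qquad\varphi=\tfrac12\varphi_0W.$$

The window $W$ is $P$-periodic, is bounded by one, and has frequencies at most $\pi/L$. Thus $\varphi$ has frequencies at most $\pi\alpha$. For $1\le k\le m$ we have $|W(k)|\le(qL/k)^q$. For large $L$ it follows that

$$\sum_{n_0<k\le m}W(k)^2\le\frac{3qL}{2q-1}\,3^{-2q}\le\eta^2,\qquad W(1/2)\ge\cos^q\frac\pi{2qL}\ge\frac12.$$

Together with (11), this gives $\sum_{k=0}^m\varphi(k)^2\le\eta^2$.

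By Lemma 1 for $\alpha'$, the exponential in (11) is at least $e^{-(1-\alpha')L}=e^{-1}\eta^{1-\alpha}$. This is at least $c\Phi(\eta)$, since $m\ge L^2$. As $N\le C\Lambda^2$, we again obtain $\varphi(1/2)\ge c\Lambda^{-6}\Phi(\eta)-\eta$.

**Step 4: conclusion.** We have $\Phi(\eta)\ge\eta^{1-\alpha}$ and $\Lambda\le2+L$. For $\eta\le\varepsilon_0$, the term $c\Lambda^{-6}\Phi(\eta)$ is therefore at least $4\eta$, which gives both lower bounds on $\varphi(1/2)$. In either case we can choose $P=O(m+\Lambda^6)$. Lemma 3 with $w=2\pi/P$ realizes $\varphi$ with at most $\alpha P/2$ encoding gates and load at most $\alpha$. ∎

## References

[1] L. Schulte, D. Hein, S. Udluft, and T. A. Runkler, "Variational quantum circuits in offline contextual bandit problems," arXiv:2509.07633, 2025.

[2] D. Hein et al., "A benchmark environment motivated by industrial control problems," *IEEE SSCI*, 2017.

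[3] M. Schuld, R. Sweke, and J. J. Meyer, "Effect of data encoding on the expressive power of variational quantum-machine-learning models," *Phys. Rev. A*, vol. 103, 032430, 2021.

[4] Z. Yu, H. Yao, M. Li, and X. Wang, "Power and limitations of single-qubit native quantum neural networks," *NeurIPS*, 2022.

[5] Y. Wang, L. Zhang, Z. Yu, and X. Wang, "Quantum phase processing and its applications in estimating phase and entropies," *Phys. Rev. A*, vol. 108, 062413, 2023.

[6] M. C. Caro, E. Gil-Fuster, J. J. Meyer, J. Eisert, and R. Sweke, "Encoding-dependent generalization bounds for parametrized quantum circuits," *Quantum*, vol. 5, 582, 2021.

[7] F. J. Schreiber, J. Eisert, and J. J. Meyer, "Classical surrogates for quantum learning models," *Phys. Rev. Lett.*, vol. 131, 100803, 2023.

[8] M. Poppel, M. Baumann, S. Wölckert, C. Linnhoff-Popien, and J. Stein, "How far can a trainable frequency move? Resolution, grids and coupling in trainable-frequency quantum models," arXiv:2602.23409, 2026.

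[9] P. Rashidinejad, B. Zhu, C. Ma, J. Jiao, and S. Russell, "Bridging offline reinforcement learning and imitation learning: A tale of pessimism," *NeurIPS*, 2021.

[10] Y. Huang, V. Y. F. Tan, and S. T. Jose, "Quantum-enhanced neural contextual bandit algorithms," arXiv:2601.02870, 2026.

[11] M. Erdmann et al., "Quantum computing – Strategic recommendations for the industry," arXiv:2601.08578, 2026.

[12] W. Huang and H. Zhang, "Sharp rates for optimal recovery of bandlimited functions from localized oversampling," arXiv:2611.11461, 2026.

[13] D. Slepian, "Prolate spheroidal wave functions, Fourier analysis, and uncertainty V: The discrete case," *Bell Syst. Tech. J.*, vol. 57, 1978.

[14] A. Lapidoth, "On the asymptotic capacity of stationary Gaussian fading channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[15] B. Adcock, D. Huybrechs, and J. Martín-Vaquero, "On the numerical stability of Fourier extensions," *Found. Comput. Math.*, vol. 14, 2014.

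[16] J. S. Geronimo and K. Liechty, "The Fourier extension method and discrete orthogonal polynomials on an arc of the circle," arXiv:1901.03453, 2019.

[17] B. Adcock and A. Shadrin, "Fast and stable approximation of analytic functions from equispaced samples via polynomial frames," *Constr. Approx.*, vol. 57, 2023.

[18] S. A. Smolyak, "Quadrature and interpolation formulas for tensor products of certain classes of functions," *Dokl. Akad. Nauk SSSR*, vol. 148, 1963.

[19] R. P. Boas, *Entire Functions*. Academic Press, 1954.

[20] A. B. Tsybakov, *Introduction to Nonparametric Estimation*. Springer, 2009.

[21] L. N. Trefethen, *Approximation Theory and Approximation Practice*. SIAM, 2013.

[22] D. Jagerman, "Bounds for truncation error of the sampling expansion," *SIAM J. Appl. Math.*, vol. 14, 1966.

[23] E. B. Saff and V. Totik, *Logarithmic Potentials with External Fields*. Springer, 1997.
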